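\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\newcommand{\rH}{\widetilde{\HH}}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfN}{\mathbf N}
\newcommand{\cV}{\mathcal V}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}

\begin{document}

\title{Betti numbers of multigraded modules beyond generic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

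\begin{abstract}
Let $L$ be a finitely generated multigraded module over
$\Bbbk[x_1,\dots,x_m]$ and let $\bfM$ be the matroid of a minimal
presentation of $L$. Charalambous and Tchernev showed that in a generic
multidegree the Betti numbers of $L$ are given by the $\beta$-invariant of a
minor of $\bfM$. We give a Hochster-type formula for $\beta_{i,\alpha}(L)$ in
terms of $\bfM$ at every multidegree $\alpha$. It holds for $i\ge\ell+2$, where
$\ell$ is a certain Leray number, and it determines all $\beta_{i,\alpha}(L)$
with $i\ge1$ when $\ell\le1$. If even one coordinate of $\alpha$ is attained by
a unique relation, then $\ell=0$, and $\beta_{i,\alpha}(L)$ is a sum of
$\beta$-invariants of minors weighted by relative simplicial homology. Over
every field with at least four elements the range is optimal: when $\ell\ge2$
and the relations are repeated often enough, the matroid fails to determine
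$\beta_{i,\alpha}(L)$ exactly for $2\le i\le\ell+1$. In three variables we find
all the multidegrees whose Betti numbers are determined by the matroid.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\Bbbk$ and give $R=\Bbbk[x_1,\dots,x_m]$, $m\ge1$, its
$\mathbb Z^m$-grading. We study a finitely generated multigraded $R$-module $L$
by means of a minimal multigraded free presentation
\[
E\overset{\Phi}\lra G\lra L\lra0
\]
and a homogeneous basis $S$ of $E$, whose elements we call \emph{relations}.
Setting every variable equal to $1$ in the matrix of $\Phi$ produces a matroid
$\bfM=\bfM(\Phi,S)$ on $S$. Tchernev \cite{T} used this representation of
$\bfM$ to resolve $L$, and Beecher \cite{Be} derived sharp upper bounds for the
total Betti numbers. Charalambous and Tchernev \cite{CT} call a multidegree
$\alpha$ \emph{generic} if the subsets of $S$ whose degrees have join $\alpha$
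form an interval. They prove that $\beta_{i,\alpha}(L)$ is then nonzero for at
most one $i\ge1$, where it is the $\beta$-invariant of a minor of $\bfM$.
Perling \cite{P} has a formula of the same kind for reflexive modules that come
from hyperplane arrangements. When $\Phi$ has rank one, Hochster's formula
covers all multidegrees. These results suggest the question whether $\bfM$ and
the degrees of the relations always determine the numbers
$\beta_{i,\alpha}(L)$, $i\ge1$, and if not, how far they do.

Our main result, Theorem~\ref{T:main}, has no genericity hypothesis. Let
$I^\gamma$ be the set of relations of degree at most $\gamma$. For any $\alpha$
and any $b\in I^\alpha$ we prove that
\[
\beta_{i,\alpha}(L)=\dim_\Bbbk\rH_{i-2}\bigl(\{\tau\subseteq[m]\mid
b\text{ lies in the closure of }I^{\alpha-\mathbf e_\tau}\}\bigr)
\qquad\text{for }i\ge\ell+2 .
\]
Here $\mathbf e_\tau$ is the indicator vector of $\tau$. The integer $\ell$ is
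the Leray number of the simplicial complex formed by those sets of relations
outside the closure of $b$ whose degree is strictly below $\alpha$. If
$\ell\le1$, that is, if this complex is the clique complex of a chordal graph,
we obtain every $\beta_{i,\alpha}(L)$ with $i\ge1$.

Call a relation \emph{essential} if it is the only member of $I^\alpha$ that
agrees with $\alpha$ in some coordinate. Genericity means that \emph{every}
coordinate of $\alpha$ is attained by an essential relation. We show that
\emph{one} essential relation is enough to make $\ell=0$, and that it yields a
second formula
\[
\beta_{i,\alpha}(L)=\sum_{\bfN}\beta(\bfN)\,
\dim_\Bbbk\rH_{i-2-\nu(\bfN)}(\Gamma_\bfN,\Gamma'_\bfN),\qquad i\ge1 .
\]
The sum runs over explicit minors $\bfN$ of $\bfM$, $\nu$ is the nullity, and
the $(\Gamma_\bfN,\Gamma'_\bfN)$ are explicit simplicial pairs. For generic
$\alpha$ there is a single term, and we recover the main theorem of \cite{CT}.
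The second formula gives all the Betti numbers $\beta_{i,\alpha}(L)$, $i\ge1$,
as soon as the relations have distinct degrees in one variable.

We then show that the restriction on $i$ cannot be removed. The question above
has a positive answer if and only if $m\le2$ or $|\Bbbk|\le3$
(Corollary~\ref{C:fields}). Over larger fields, Theorem~\ref{T:sharp} shows that
the bound $\ell+2$ and the condition $\ell\le1$ are both exact once the
relations other than $b$ are repeated, whatever their degrees are. For the last
Betti number $\beta_{m,\alpha}$, and for all Betti numbers when $m=3$, we give a
necessary and sufficient condition with no assumption on repetitions
(Corollary~\ref{C:three}). Remark~\ref{R:open} says what remains open.

Section~1 fixes notation. Section~2 attaches a type to each relation and
expresses the Betti numbers as Koszul homology. In Section~3 we prove a
vanishing theorem in terms of Leray numbers and deduce the first formula. In
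Section~4 we split the Koszul complex according to minors of $\bfM$, which gives
the second. Section~5 constructs pairs of presentations with equal matroids and
different Betti numbers. Section~6 contains the main theorems and their
consequences.

\section{Preliminaries}

Vector spaces, tensor products and homology are taken over $\Bbbk$. We write
$[m]=\{1,\dots,m\}$, we write $P(A)$ for the set of subsets of $A$, and we often
omit the braces around a singleton.

\subsection{The matroid of a presentation}
Put $W=G/(x_1-1,\dots,x_m-1)G$ and let $v_a\in W$ be the class of $\Phi(a)$. For
$A\subseteq S$ let $V_A=\spn\{v_a\mid a\in A\}$. The matroid $\bfM(\Phi,S)$ has
rank function $r(A)=\dim V_A$ and closure $\ol A=\{a\in S\mid v_a\in V_A\}$. The
map $G_\gamma\to W$ is injective for every $\gamma\in\mathbb Z^m$. It identifies
$(\im\Phi)_\gamma$ with $V_{I^\gamma}$, where
$I^\gamma=\{a\in S\mid\deg a\le\gamma\}$, and it turns multiplication by a
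variable into an inclusion.

Minimality of $\Phi$ means that $\im\Phi\subseteq(x_1,\dots,x_m)G$ and that
\begin{equation}\label{E:minimal}
v_a\notin V_{I^{\deg a}\setminus a}\qquad\text{for all }a\in S .
\end{equation}
In particular no $v_a$ is zero. Conversely, suppose that we are given a finite
set $S$, degrees $\deg a\in\mathbb Z^m$, and vectors $v_a$ in a
finite-dimensional space $W$ satisfying \eqref{E:minimal}. Choose $\gamma$
strictly below all the degrees. Then $G=W\otimes R(-\gamma)$ and
$\Phi(a)=v_a\otimes x^{\deg a-\gamma}$ define a minimal presentation with these
vectors and degrees.

We use \cite{Ox} for matroid terminology. A matroid $\bfN$ on $A$ with rank
function $r$ has \emph{nullity} $\nu(\bfN)=|A|-r(A)$ and
\emph{$\beta$-invariant} \cite{C}
\[
\beta(\bfN)=(-1)^{r(A)}\sum_{B\subseteq A}(-1)^{|B|}r(B).
\]

\subsection{Simplicial complexes}
We distinguish the void complex, which has no faces and no homology, from
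$\{\emptyset\}$, for which $\rH_{-1}=\Bbbk$. The restriction of a complex
$\Delta$ to a set $A$ is $\Delta|A=\Delta\cap P(A)$, and $\Delta\setminus a$ is
the restriction to the complement of $a$. The \emph{Leray number}
$\ell(\Delta)$ is the least $d\ge0$ such that $\rH_q(\Delta|A)=0$ for all $A$
and all $q\ge d$. A simplex has Leray number $0$, and $\ell(\Delta)\le1$ exactly
when $\Delta$ is the clique complex of a chordal graph \cite{F}.

For a vertex $a$ and a set $A\not\ni a$ there is a long exact sequence
\begin{equation}\label{E:MV}
\cdots\to\rH_q((\lk a)|A)\to\rH_q(\Delta|A)\to\rH_q(\Delta|(A\cup a))
\to\rH_{q-1}((\lk a)|A)\to\cdots .
\end{equation}
It gives the standard inequalities (see \cite{KM} for the first)
\begin{equation}\label{E:leray}
\ell(\lk a)\le\ell(\Delta)\le\max\{\ell(\Delta\setminus a),\ \ell(\lk a)+1\}.
\end{equation}
By iteration, $\ell(\lk B)\le\ell(\Delta)$ for every face $B$.

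We use the Nerve Theorem \cite[Theorem 10.6]{Bj} in the following form. Let
$(A_j)_{j\in T}$ be a nonempty finite family of subsets of a nonempty finite set
$A$. Put $A_\emptyset=A$ and $A_\tau=\bigcap_{j\in\tau}A_j$. Then
$\bigcup_jP(A_j)$ and the nerve $\{\tau\subseteq T\mid A_\tau\ne\emptyset\}$ have
the same reduced homology.

\subsection{Cubes of vector spaces}
A \emph{cube} $X$ on a finite ordered set $T$ consists of vector spaces $X_\tau$
for $\tau\subseteq T$ and compatible linear maps $X_\tau\to X_{\tau'}$ for
$\tau'\subseteq\tau$. Its \emph{Koszul complex} $K(X)$ has
$K(X)_p=\bigoplus_{|\tau|=p}X_\tau$. The differential is the sum of the maps
$X_\tau\to X_{\tau\setminus j}$ with the usual signs. We write $\HH_p(X)$ for its
homology. The functor $K$ is exact, and two facts follow directly from the
definition.
\begin{itemize}
\item[(K1)] If there is a $j\in T$ such that all the maps
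$X_{\tau\cup j}\to X_\tau$ are bijective, then $K(X)$ is exact.
\item[(K2)] For simplicial complexes $\Gamma'\subseteq\Gamma$ on $T$, let
$\Bbbk_{\Gamma,\Gamma'}$ be the cube that equals $\Bbbk$ on
$\Gamma\setminus\Gamma'$ and $0$ elsewhere, with identity maps between its
nonzero spaces. Then $\HH_p(\Bbbk_{\Gamma,\Gamma'})=\rH_{p-1}(\Gamma,\Gamma')$.
We write $\Bbbk_\Gamma$ when $\Gamma'$ is void.
\end{itemize}

\section{Types and essential relations}

From now on $\alpha\in\mathbb Z^m$ is an arbitrary multidegree.

\begin{definition}
The \emph{type} of a relation $a\in I^\alpha$ is
$\theta(a)=\{j\in[m]\mid(\deg a)_j=\alpha_j\}$. For $A\subseteq I^\alpha$ put
$\theta(A)=\bigcup_{a\in A}\theta(a)$. For $\tau\subseteq[m]$ put
\[
F_\tau=I^{\alpha-\mathbf e_\tau}
=\{a\in I^\alpha\mid\theta(a)\cap\tau=\emptyset\},
\]
and let
\[
\Delta_\alpha=\{A\subseteq I^\alpha\mid\theta(A)\ne[m]\}
=\bigcup_{j\in[m]}P(F_j).
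\]
A relation $b\in I^\alpha$ is \emph{essential} if $I^\alpha\setminus F_j=\{b\}$
for some $j$. The set of essential relations is denoted by $I_\alpha$.
\end{definition}

The nonfaces of $\Delta_\alpha$ are the sets of relations whose degrees have join
$\alpha$. If there are such sets, their intersection is $I_\alpha$. Hence they
form an interval if and only if $\theta(I_\alpha)=[m]$. This is the case in
which $\alpha$ is a generic element of the LCM-lattice in the sense of
\cite{CT}, and our $I_\alpha$ and $I^\alpha$ then agree with the notation used
there.

\begin{examples}
\begin{itemize}
\item Suppose that the relations have pairwise distinct degrees in $x_1$. Then
every $\alpha$ in the LCM-lattice has an essential relation, however many ties
there are in the other variables.
\item Take one relation in each of the degrees $(1,0)$ and $(1,1)$, and two in
degree $(0,1)$. Then $\alpha=(1,1)$ has no essential relation, but
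$\Delta_\alpha$ is the disjoint union of a point and an edge and has Leray
number $1$.
\item Take $c_j\ge1$ relations of degree $\mathbf e_j$ for each $j\in[m]$, and
let $\alpha=(1,\dots,1)$. Then $\alpha$ is generic when all the $c_j$ equal $1$,
and it has an essential relation when at least one of them does.
\end{itemize}
\end{examples}

Let $\cV$ be the cube on $[m]$ with $\cV_\tau=V_{F_\tau}$ and with inclusions as
maps.

\begin{lemma}\label{L:koszul}
For $i\ge1$ we have $\beta_{i,\alpha}(L)=\dim\HH_{i-1}(\cV)$. In particular
\begin{equation}\label{E:euler}
\sum_{i\ge1}(-1)^{i-1}\beta_{i,\alpha}(L)
=\sum_{\tau\subseteq[m]}(-1)^{|\tau|}r(F_\tau).
\end{equation}
\end{lemma}

\begin{proof}
Minimality gives $\Tor_i^R(L,\Bbbk)\cong\Tor_{i-1}^R(\im\Phi,\Bbbk)$ for
$i\ge1$. The degree $\alpha$ part of the Koszul complex of $x_1,\dots,x_m$ on
$\im\Phi$ is $K(\cV)$.
\end{proof}

\begin{definition}
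Fix a finite set $S$, a function $\deg\colon S\to\mathbb Z^m$, and $i\ge1$. We
say that $\beta_{i,\alpha}$ is \emph{combinatorial} if any two minimal
presentations over $\Bbbk$ with these relation degrees and with the same matroid
on $S$ have cokernels with the same $\beta_{i,\alpha}$.
\end{definition}

The number $\beta_{1,\alpha}$ is always combinatorial, since it counts the
relations of degree $\alpha$. If $I^\alpha=\emptyset$, then
$\beta_{i,\alpha}=0$ for all $i\ge1$.

\section{Leray numbers and Koszul homology}

\begin{lemma}\label{L:types}
Let $A\subseteq I^\alpha$. The number $\ell(\Delta_\alpha|A)$ depends only on the
set of types that occur in $A$, and it is at most $m-1$. For $m\ge2$ it equals
$m-1$ if and only if all the types $\{1\},\dots,\{m\}$ occur in $A$.
\end{lemma}

\begin{proof}
For nonempty $A'\subseteq A$, the complex
$\Delta_\alpha|A'=\bigcup_jP(A'\cap F_j)$ has the homology of the nerve
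\[
\{\tau\subseteq[m]\mid\tau\cap\theta(a)=\emptyset\text{ for some }a\in A'\},
\]
which depends only on the types in $A'$. A complex on $[m]$ has no reduced
homology in degrees $\ge m-1$. For $m\ge2$ it has homology in degree $m-2$ only
if it is the boundary of the simplex. The nerve is this boundary exactly when
$A'$ contains relations of all the singleton types and none of empty type.
\end{proof}

The next statement extends to arbitrary families of vectors the link
criterion for Leray complexes in \cite{KM}.

\begin{proposition}\label{P:vanish}
Let $A\subseteq I^\alpha$, let $(u_a)_{a\in A}$ be any family of vectors, and let
$\mathcal U$ be the cube with
$\mathcal U_\tau=\spn\{u_a\mid a\in A\cap F_\tau\}$. Then
$\HH_p(\mathcal U)=0$ for $p>\ell(\Delta_\alpha|A)$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_\alpha|A$ and $\ell=\ell(\Delta)$. For $B\subseteq A$ let
$U_B=\spn\{u_a\mid a\in B\}$, and let $Y_\tau=U_A/\mathcal U_\tau$. The constant
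cube $U_A$ has no homology by (K1), so $\HH_p(\mathcal U)\cong\HH_{p+1}(Y)$. We
must therefore show that $\HH_q(Y)=0$ for $q\ge\ell+2$.

Let $Y^s$ be the subcube that equals $Y_\tau$ when $|A\cap F_\tau|\ge s$ and is
zero otherwise. Then
\[
Y^s/Y^{s+1}=\bigoplus_{B\subseteq A,\ |B|=s}(U_A/U_B)\otimes X^B,
\]
where $X^B$ equals $\Bbbk$ at those $\tau$ with $A\cap F_\tau=B$ and is zero
elsewhere. The summand for $B=A$ vanishes. So it suffices to show that
$\HH_q(X^B)=0$ for $B\ne A$ and $q\ge\ell+2$.

Put $T=\{j\mid B\subseteq F_j\}$. If $T=\emptyset$, then $X^B=0$. Otherwise $B$
is a face of $\Delta$, and $X^B=\Bbbk_{P(T),\mathcal N}$ with
\[
\mathcal N=\{\tau\subseteq T\mid(A\setminus B)\cap F_\tau\ne\emptyset\}.
\]
This is the nerve of the sets $(A\setminus B)\cap F_j$, $j\in T$, and the
simplices on these sets have union $\lk_\Delta B$. Since $P(T)$ is acyclic, (K2)
gives
\[
\HH_q(X^B)\cong\rH_{q-2}(\mathcal N)\cong\rH_{q-2}(\lk_\Delta B).
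\]
The last group is zero for $q-2\ge\ell$ by \eqref{E:leray}.
\end{proof}

As in \cite[Section 3]{CT}, we now single out one element of the matroid.

\begin{definition}
For $b\in I^\alpha$ put
\[
\Sigma_{\alpha,b}=\{\tau\subseteq[m]\mid b\in\ol{F_\tau}\},\qquad
\ell_{\alpha,b}=\ell\bigl(\Delta_\alpha|(I^\alpha\setminus\ol{\{b\}})\bigr).
\]
\end{definition}

The simplicial complex $\Sigma_{\alpha,b}$ and the integer $\ell_{\alpha,b}$
depend only on $\bfM$ and the degrees. If $b$ is essential, then
$I^\alpha\setminus b$ is a face of $\Delta_\alpha$, so $\ell_{\alpha,b}=0$.

\begin{proposition}\label{P:line}
For $b\in I^\alpha$ and $p>\ell_{\alpha,b}$ we have
$\HH_p(\cV)\cong\rH_{p-1}(\Sigma_{\alpha,b})$. If $b$ is essential, this holds
for all $p$.
\end{proposition}

\begin{proof}
The space $\cV_\tau\cap\Bbbk v_b$ is the line $\Bbbk v_b$ when
$\tau\in\Sigma_{\alpha,b}$ and is zero otherwise. Let $\mathcal U_\tau$ be the
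image of $\cV_\tau$ in $W/\Bbbk v_b$. We get an exact sequence of cubes
\[
0\lra\Bbbk_{\Sigma_{\alpha,b}}\lra\cV\lra\mathcal U\lra0 .
\]
The space $\mathcal U_\tau$ is spanned by the images of the $v_a$ with
$a\in F_\tau\setminus\ol{\{b\}}$. By Proposition~\ref{P:vanish},
$\HH_p(\mathcal U)=\HH_{p+1}(\mathcal U)=0$ for $p>\ell_{\alpha,b}$. The long
exact sequence and (K2) give the first claim. If
$I^\alpha\setminus F_j=\{b\}$, then $\mathcal U_{\tau\cup j}=\mathcal U_\tau$ for
all $\tau$, so $\mathcal U$ has no homology at all by (K1).
\end{proof}

\section{Minors associated with the essential relations}

We begin with a result of Charalambous and Tchernev. We include a short proof by
deletion and contraction, a method applied to related complexes in \cite{ET}.

\begin{lemma}[{\cite[Theorem 3.5]{CT}}]\label{L:beta}
Let $u=(u_a)_{a\in A}$ be a nonempty finite family of vectors with matroid
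$\bfN$. Let $C(u)$ be the Koszul complex of the cube
$B\mapsto\spn\{u_a\mid a\in A\setminus B\}$ on $A$. Then $\HH_p(C(u))=0$ for
$p\ne\nu(\bfN)$, and $\dim\HH_{\nu(\bfN)}(C(u))=\beta(\bfN)$.
\end{lemma}

\begin{proof}
The Euler characteristic of $C(u)$ is $(-1)^{\nu(\bfN)}\beta(\bfN)$, so only the
vanishing needs proof. It is clear for $|A|=1$. For $|A|\ge2$ choose $a\in A$.
Let $u'$ be the family with $u_a$ deleted, and let $u''$ be the image of $u'$
modulo $\Bbbk u_a$. Dividing the spaces with $a\notin B$ by $\Bbbk u_a$ does not
change the homology, by (K1). Thus $C(u)$ is quasi-isomorphic to the mapping cone
of $C(u')\to C(u'')$. If $a$ is a loop or a coloop, this map is an isomorphism.
Otherwise $u'$ and $u''$ have nullities $\nu(\bfN)-1$ and $\nu(\bfN)$, and the
claim follows by induction.
\end{proof}

The next lemma is an algebraic form of the wedge decompositions in
\cite{ZZ,BWW}.

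\begin{lemma}\label{L:formal}
Let $Q$ be a finite poset and $\nu\colon Q\to\mathbb Z$ a strictly increasing
function. Let $D$ be a functor from $Q$ to bounded complexes of vector spaces
such that $\HH_n(D(q))=0$ for $n\ne\nu(q)$. Let $D'(q)$ be $\HH_{\nu(q)}(D(q))$
placed in degree $\nu(q)$, and let the maps $D'(q)\to D'(q')$ be zero for
$q<q'$. Then there are a functor $D''$ to bounded complexes and natural
quasi-isomorphisms $D\leftarrow D''\to D'$.
\end{lemma}

\begin{proof}
Let $\mathsf P^q$ be the functor that equals $\Bbbk$ at all $q'\ge q$, with
identity maps, and is zero elsewhere. A morphism from $\mathsf P^q$ to a functor
$X$ is the same as an element of $X(q)$. Consider the complex $\mathsf B^q$ with
\[
\mathsf B^q_s=\bigoplus_{q=q_0<q_1<\dots<q_s}\mathsf P^{q_s},
\]
whose differential $d$ is the alternating sum of the omissions of
$q_1,\dots,q_s$. Its value at $q$ is $\Bbbk$ in degree $0$. Its value at $q'>q$
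is, up to a shift, the augmented chain complex of the order complex of $(q,q']$.
That order complex is a cone, so this value is exact. All other values are zero.

Let $n=\nu(q)$ and let $z\in D(q)_n$ be a cycle. We construct morphisms
$f_s\colon\mathsf B^q_s\to D_{n+s}$ with $\partial f_0=0$ and
$\partial f_s=f_{s-1}d$. The morphism $f_0$ is given by $z$. For $s\ge1$, let $e$
be the generator of a summand $\mathsf P^{q_s}$ of $\mathsf B^q_s$. Then
$f_{s-1}d(e)$ is a cycle of $D(q_s)$ of degree $n+s-1$. Since
$\nu(q_s)\ge n+s$, this cycle is a boundary, and we take for $f_s(e)$ any element
that it is the boundary of.

For each $q$ choose cycles $z$ that represent a basis of $\HH_{\nu(q)}(D(q))$.
Let $D''$ be the direct sum, over all $q$ and $z$, of the complexes
$\mathsf B^q$ shifted so as to start in degree $\nu(q)$. The morphisms just
constructed give $D''\to D$, and the augmentations give $D''\to D'$. At any $q'$
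the summands with $q\ne q'$ are exact, and those with $q=q'$ map to the chosen
basis. So both maps are quasi-isomorphisms.
\end{proof}

For the rest of this section we assume that $I_\alpha\ne\emptyset$, and we put
$J=[m]\setminus\theta(I_\alpha)$. For $\tau\subseteq J$ we have
$I_\alpha\subseteq F_\tau$, and we write $F'_\tau=F_\tau\setminus I_\alpha$.

\begin{definition}\label{D:minors}
For $\tau\subseteq J$ let $\bfM_{\alpha,\tau}=(\bfM|F_\tau)/F'_\tau$, a matroid
on $I_\alpha$. If $\bfN$ is one of these matroids, let $\Gamma_\bfN$ be the
simplicial complex generated by the sets $\tau$ with $\bfM_{\alpha,\tau}=\bfN$.
Let $\Gamma'_\bfN$ be the set of faces $\tau$ of $\Gamma_\bfN$ with
$\bfM_{\alpha,\tau}\ne\bfN$.
\end{definition}

Put $U_\tau=V_{F'_\tau}\cap V_{I_\alpha}$. The images of the vectors $v_b$,
$b\in I_\alpha$, in $V_{I_\alpha}/U_\tau$ represent $\bfM_{\alpha,\tau}$. Hence
\begin{equation}\label{E:nullity}
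\nu(\bfM_{\alpha,\tau})=|I_\alpha|-r(I_\alpha)+\dim U_\tau .
\end{equation}
If $\tau'\subseteq\tau$, then $U_\tau\subseteq U_{\tau'}$, and so
\begin{equation}\label{E:same}
\bfM_{\alpha,\tau}=\bfM_{\alpha,\tau'}\iff U_\tau=U_{\tau'}
\qquad(\tau'\subseteq\tau).
\end{equation}
Therefore a set lying between two sets with minor $\bfN$ also has minor $\bfN$.
It follows that $\Gamma'_\bfN$ is a subcomplex of $\Gamma_\bfN$, possibly void.

\begin{proposition}\label{P:minors}
For all $p$,
\[
\dim\HH_p(\cV)=\sum_\bfN\beta(\bfN)\,
\dim\rH_{p-1-\nu(\bfN)}(\Gamma_\bfN,\Gamma'_\bfN),
\]
where $\bfN$ runs over the distinct matroids $\bfM_{\alpha,\tau}$,
$\tau\subseteq J$.
\end{proposition}

\begin{proof}
For each $b\in I_\alpha$ choose $j(b)$ with $F_{j(b)}=I^\alpha\setminus b$, and
let $T$ be the set of these distinct indices. We first discard the indices
outside $T\cup J$. Such an index $j$ lies in $\theta(b)$ for some
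$b\in I_\alpha$, so $F_j\subseteq F_{j(b)}$. The terms with $j\notin\tau$ form a
subcomplex of $K(\cV)$. The quotient is, up to shift and signs, the Koszul
complex of the cube $\tau\mapsto V_{F_{\tau\cup j}}$, which is exact by (K1)
applied to the index $j(b)$. Discarding these indices one at a time, we find that
$K(\cV)$ is quasi-isomorphic to the total complex of the Koszul double complex
with terms
\[
V_{F_\tau\setminus B},\qquad\tau\subseteq J,\quad B\subseteq I_\alpha .
\]

We have $V_{F_\tau\setminus B}=V_{F'_\tau}+V_{I_\alpha\setminus B}$ and
$V_{F'_\tau}\cap(V_{I_\alpha\setminus B}+U_\tau)=U_\tau$. This gives exact
sequences, natural in $\tau$ and $B$,
\[
0\lra V_{F'_\tau}\lra V_{F_\tau\setminus B}\lra
(V_{I_\alpha\setminus B}+U_\tau)/U_\tau\lra0 .
\]
The first term does not depend on $B$. As $I_\alpha\ne\emptyset$, it contributes
no homology, by (K1). For a subspace $U\subseteq V_{I_\alpha}$ let $D(U)$ be the
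complex of Lemma~\ref{L:beta} for the images of the $v_b$, $b\in I_\alpha$, in
$V_{I_\alpha}/U$. We have shown that $K(\cV)$ is quasi-isomorphic to the total
Koszul complex of the cube of complexes $\tau\mapsto D(U_\tau)$ on $J$.

Let $Q=\{U_\tau\mid\tau\subseteq J\}$, ordered by inclusion. For $U=U_\tau$ write
$\bfN_U=\bfM_{\alpha,\tau}$. By Lemma~\ref{L:beta}, the homology of $D(U)$ is a
space $H_U$ of dimension $\beta(\bfN_U)$ in degree $\nu(\bfN_U)$. By
\eqref{E:nullity} this degree is strictly increasing on $Q$. So
Lemma~\ref{L:formal} applies, and we may replace $D$ by $D'$ without changing the
homology of the total complex. Let $X^U$ be the cube on $J$ that equals $\Bbbk$
where $U_\tau=U$ and is zero elsewhere. Then
\[
\HH_p(\cV)\cong\bigoplus_{U\in Q}H_U\otimes\HH_{p-\nu(\bfN_U)}(X^U).
\]
By \eqref{E:same}, the direct sum of the cubes $X^U$ with $\bfN_U=\bfN$ is
$\Bbbk_{\Gamma_\bfN,\Gamma'_\bfN}$. Now apply (K2).
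\end{proof}

\section{Presentations with the same matroid}

It is classical that the matroid of six points in the plane need not record
whether three lines through pairs of them are concurrent. We show that this
ambiguity can be inserted wherever $\Delta_\alpha$ has Leray number at least two
and there are enough relations of each type.

In this section $|\Bbbk|\ge4$. For $\lambda,\mu\in\Bbbk\setminus\{0,1\}$ put
\begin{align*}
y_1&=(1,0,0),&y_2&=(1,0,1),&y_3&=(1,0,\lambda),\\
z_1&=(0,1,0),&z_2&=(0,1,1),&z_3&=(0,1,\mu).
\end{align*}
The only dependent triples are $\{y_1,y_2,y_3\}$ and $\{z_1,z_2,z_3\}$, so the
matroid of these vectors does not depend on $\lambda$ and $\mu$. The planes
$\Pi_t=\spn\{y_t,z_t\}$ are distinct, with equations $X_3=0$, $X_3=X_1+X_2$ and
$X_3=\lambda X_1+\mu X_2$. Hence
\begin{equation}\label{E:planes}
\dim(\Pi_1\cap\Pi_2\cap\Pi_3)=
\begin{cases}1&\text{if }\lambda=\mu,\\0&\text{if }\lambda\ne\mu.\end{cases}
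\end{equation}
Both cases occur because $|\Bbbk|\ge4$.

\begin{proposition}\label{P:bad}
Fix $S$ and $\deg\colon S\to\mathbb Z^m$. Let $A_0\subseteq I^\alpha$ consist of
relations of pairwise distinct types, and suppose that
$\ell=\ell(\Delta_\alpha|A_0)\ge2$.
\begin{enumerate}
\item[(a)] If each type in $A_0$ occurs at least twice in $I^\alpha$, then
$\beta_{\ell+1,\alpha}$ is not combinatorial.
\item[(b)] If each type in $A_0$ occurs at least $2|A_0|$ times in $I^\alpha$,
then none of $\beta_{2,\alpha},\dots,\beta_{\ell+1,\alpha}$ is combinatorial.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) let $p=\ell$, and in case (b) let $p$ be any integer with
$2\le p\le\ell$.

\emph{Step 1: a minimal complex.}
Choose a face $B$ of $\Delta_\alpha|A_0$ and a set $A\subseteq A_0\setminus B$
such that $\Gamma=(\lk B)|A$ has $\ell(\Gamma)\ge p$, with $|A|$ as small as
possible. In case (a) we allow only $B=\emptyset$. Every $a\in A$ is a vertex of
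$\Gamma$, and $\ell(\Gamma\setminus a)<p$. Moreover $\ell(\Gamma)=p$. This is
clear in case (a). In case (b) minimality also gives $\ell(\lk_\Gamma a)<p$, and
we use \eqref{E:leray}. Thus
\begin{equation}\label{E:critical}
\begin{gathered}
H:=\rH_{p-1}(\Gamma)\ne0,\qquad\rH_q(\Gamma)=0\ \text{ for }q\ge p,\\
\rH_q(\Gamma|A')=0\ \text{ for }q\ge p-1\text{ and }A'\subsetneq A .
\end{gathered}
\end{equation}
In particular $|A|\ge p+1\ge3$. We also have
\begin{equation}\label{E:incomp}
\theta(a')\not\subseteq\theta(B\cup a)\qquad\text{for distinct }a,a'\in A .
\end{equation}
Indeed, otherwise $\lk_\Gamma a$ would be a cone with apex $a'$, and
\eqref{E:MV} would give $H\cong\rH_{p-1}(\Gamma\setminus a)=0$.

\emph{Step 2: a cube in $\Bbbk^3$.}
Partition $A$ into three nonempty sets $A_1,A_2,A_3$. For $\tau\subseteq[m]$ put
$A(\tau)=\{a\in A\mid B\cup a\subseteq F_\tau\}$. Let
$\mathcal X_\tau\subseteq\Bbbk^3$ be the sum of those $\Pi_t$ for which $A_t$
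meets $A(\tau)$. For nonempty $A'\subseteq A$ let $\mathcal C^{A'}$ be the cube
that equals $\Bbbk$ where $A'$ meets $A(\tau)$ and is zero elsewhere. We have
$\bigcup_jP(A'\cap A(j))=\Gamma|A'$, so (K2) and the Nerve Theorem give
\[
\HH_q(\mathcal C^{A'})\cong\rH_{q-1}(\Gamma|A').
\]
The cube $\mathcal Q^t=\mathcal C^A/\mathcal C^{A\setminus A_t}$ is nonzero
exactly where $\emptyset\ne A(\tau)\subseteq A_t$. Any two of the planes span
$\Bbbk^3$, so the sequence
\[
0\lra\mathcal X\lra\Bbbk^3\otimes\mathcal C^A\lra
\bigoplus_{t=1}^3(\Bbbk^3/\Pi_t)\otimes\mathcal Q^t\lra0
\]
is exact. By \eqref{E:critical}, $\HH_q(\mathcal C^A)=\HH_q(\mathcal Q^t)=0$ for
$q>p$, and each map $H\cong\HH_p(\mathcal C^A)\to\HH_p(\mathcal Q^t)$ is
injective. The long exact sequence now gives
\begin{equation}\label{E:X}
\HH_p(\mathcal X)\cong(\Pi_1\cap\Pi_2\cap\Pi_3)\otimes H,\qquad
\HH_q(\mathcal X)=0\ \text{ for }q>p .
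\end{equation}

\emph{Step 3: a presentation.}
Let $\Omega=A\times\{1,2\}$, and for $a\in A_t$ put $u_{(a,1)}=y_t$ and
$u_{(a,2)}=z_t$. By the hypothesis on repetitions we can choose pairwise disjoint
sets $S_\omega\subseteq I^\alpha$, $\omega\in\Omega$, such that
$S_{(a,\epsilon)}$ consists of one relation of each of the types $\theta(c)$,
$c\in B\cup a$. Pick $s_\omega\in S_\omega$. Let $W$ be the direct sum of
$\Bbbk^3$ and a space with one basis vector $v_c$ for every $c\in S$ that is not
one of the $s_\omega$. Put
\[
v_{s_\omega}=u_\omega-\sum_{c\in S_\omega\setminus s_\omega}v_c .
\]
An equation $\sum_{c\in S}\xi_cv_c=0$ holds if and only if $\xi$ vanishes outside
$\bigcup_\omega S_\omega$, takes a constant value $\xi_\omega$ on each
$S_\omega$, and satisfies $\sum_\omega\xi_\omega u_\omega=0$. So the circuits of
$(v_c)$ are the sets $\bigcup_{\omega\in C}S_\omega$, where $C$ is a circuit of
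$(u_\omega)$. In particular the matroid of $(v_c)$ does not depend on $\lambda$
and $\mu$.

We check \eqref{E:minimal}. If it fails at $c$, then some circuit contains $c$
and lies in $I^{\deg c}$. Say $c\in S_{(a,\epsilon)}$. As $u_{(a,1)}$ and
$u_{(a,2)}$ are independent, this circuit also contains a set
$S_{(a',\epsilon')}$ with $a'\ne a$. Hence it contains a relation of type
$\theta(a')$ and of degree at most $\deg c$. This forces
$\theta(a')\subseteq\theta(c)\subseteq\theta(B\cup a)$, contrary to
\eqref{E:incomp}. Thus the $v_c$ come from a minimal presentation of a module
$L_{\lambda,\mu}$.

\emph{Step 4: its Betti numbers.}
We have $S_{(a,\epsilon)}\subseteq F_\tau$ if and only if $a\in A(\tau)$. So the
space $Z_\tau$ of linear dependences among the $v_c$, $c\in F_\tau$, is naturally
also the space of linear dependences among the $u_{(a,\epsilon)}$,
$a\in A(\tau)$. We obtain exact sequences
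\[
0\to Z\to\mathcal E\to\cV\to0,\qquad0\to Z\to\mathcal E'\to\mathcal X\to0,
\]
where $\mathcal E_\tau$ has basis $F_\tau$ and $\mathcal E'_\tau$ has basis
$A(\tau)\times\{1,2\}$. Both $\mathcal E$ and $\mathcal E'$ are direct sums of
cubes of the form $\Bbbk_{P(T)}$, and these have no homology in positive degrees.
Hence $\HH_q(\cV)\cong\HH_{q-1}(Z)\cong\HH_q(\mathcal X)$ for $q\ge2$. By
Lemma~\ref{L:koszul}, \eqref{E:planes} and \eqref{E:X},
\[
\beta_{p+1,\alpha}(L_{\lambda,\mu})=
\begin{cases}\dim H&\text{if }\lambda=\mu,\\0&\text{if }\lambda\ne\mu,\end{cases}
\qquad\beta_{i,\alpha}(L_{\lambda,\mu})=0\ \text{ for }i>p+1 .
\]
This proves (a), and it proves (b) for
$\beta_{3,\alpha},\dots,\beta_{\ell+1,\alpha}$. Finally take $p=2$. Neither
$\beta_{1,\alpha}$ nor the right side of \eqref{E:euler} depends on $\lambda$
and $\mu$, so $\beta_{2,\alpha}$ changes together with $\beta_{3,\alpha}$.
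\end{proof}

\section{The Betti numbers of $L$}

We now put the preceding sections together. The field is again arbitrary.

\begin{theorem}\label{T:main}
Let $\alpha\in\mathbb Z^m$ and $b\in I^\alpha$.
\begin{enumerate}
\item[(a)] For every $i\ge\ell_{\alpha,b}+2$,
\[
\beta_{i,\alpha}(L)=\dim\rH_{i-2}(\Sigma_{\alpha,b}).
\]
\item[(b)] If $\ell_{\alpha,b}\le1$, then $\bfM$ and the degrees determine
$\beta_{i,\alpha}(L)$ for all $i\ge1$. Namely, \textup{(a)} applies for $i\ge3$,
$\beta_{1,\alpha}(L)$ is the number $n_\alpha$ of relations of degree $\alpha$,
and
\[
\beta_{2,\alpha}(L)=n_\alpha-\sum_{\tau\subseteq[m]}(-1)^{|\tau|}r(F_\tau)
+\sum_{q\ge1}(-1)^{q+1}\dim\rH_q(\Sigma_{\alpha,b}).
\]
\item[(c)] If $b$ is essential, then for every $i\ge1$
\[
\beta_{i,\alpha}(L)=\dim\rH_{i-2}(\Sigma_{\alpha,b})
=\sum_\bfN\beta(\bfN)\,\dim\rH_{i-2-\nu(\bfN)}(\Gamma_\bfN,\Gamma'_\bfN),
\]
where $\bfN$ runs over the distinct minors $\bfM_{\alpha,\tau}$ of
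Definition~\ref{D:minors}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:koszul} we have $\beta_{i,\alpha}(L)=\dim\HH_{i-1}(\cV)$. So (a)
follows from Proposition~\ref{P:line}, and (b) follows from (a) and
\eqref{E:euler}. Part (c) follows from Propositions~\ref{P:line} and
\ref{P:minors}.
\end{proof}

The main theorem of \cite{CT} is the case $J=\emptyset$ of part (c).

\begin{corollary}[Charalambous--Tchernev]
Let $\alpha$ be a generic element of the LCM-lattice, and let
$\bfM_\alpha=(\bfM|I^\alpha)/(I^\alpha\setminus I_\alpha)$. For $i\ge1$, the
number $\beta_{i,\alpha}(L)$ equals $\beta(\bfM_\alpha)$ if
$i=\nu(\bfM_\alpha)+1$, and it is zero otherwise.
\end{corollary}

\begin{proof}
Here $J=\emptyset$, so the only minor is $\bfN=\bfM_\alpha$. The complex
$\Gamma_\bfN$ is $\{\emptyset\}$, and $\Gamma'_\bfN$ is void.
\end{proof}

\begin{corollary}\label{C:global}
Theorem~\ref{T:main} computes all the nonzero $\beta_{i,\alpha}(L)$ with $i\ge1$
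in each of the following cases:
\begin{enumerate}
\item the relations have pairwise distinct degrees in some one variable;
\item $m\le2$;
\item $\bfM$ has rank one.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) let $x_j$ be the variable. Then $I^\alpha\setminus F_j$ has at most
one element. If it is empty, $\cV$ has no homology by (K1). If not, there is an
essential relation. In case (2) we have $\ell_{\alpha,b}\le1$ by
Lemma~\ref{L:types}. In case (3) we have $\ol{\{b\}}=S$, so $\ell_{\alpha,b}=0$.
\end{proof}

For $L=R/I$ with $I$ a monomial ideal, $\Sigma_{\alpha,b}$ is the upper Koszul
complex of $I$, and Theorem~\ref{T:main}(a) is Hochster's formula in the form
\cite[Theorem 1.34]{MS}.

\begin{example}
With an essential relation present, the Betti numbers need not lie in a single
homological degree. Let $R=\mathbb Q[x_1,\dots,x_5]$, and let
$v_1,\dots,v_6\in\mathbb Q^3$ be such that any three are independent. Let $\Phi$
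have columns $x_1v_1,\dots,x_4v_4,x_5v_5,x_5v_6$, and let $\alpha=(1,1,1,1,1)$.
Then $I_\alpha$ consists of the first four columns, and $J=\{5\}$. The two
minors are the uniform matroids $\bfM_{\alpha,\{5\}}=U_{3,4}$ and
$\bfM_{\alpha,\emptyset}=U_{1,4}$. Both have $\beta$-invariant $1$, and their
nullities are $1$ and $3$. The corresponding pairs have one-dimensional
homology, in degrees $0$ and $-1$ respectively. Thus
$\beta_{3,\alpha}(L)=\beta_{4,\alpha}(L)=1$, and the other $\beta_{i,\alpha}(L)$
vanish.
\end{example}

The next theorem shows that parts (a) and (b) of Theorem~\ref{T:main} are best
possible. It puts no condition on which types occur.

\begin{theorem}\label{T:sharp}
Let $|\Bbbk|\ge4$. Fix $S$, its degrees, and $b\in I^\alpha$, and put
$\ell=\ell(\Delta_\alpha|(I^\alpha\setminus b))$. Suppose that each of the $n$
types occurring in $I^\alpha\setminus b$ occurs at least twice in $I^\alpha$.
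\begin{enumerate}
\item[(a)] All the $\beta_{i,\alpha}$ with $i\ge1$ are combinatorial if and only
if $\ell\le1$.
\item[(b)] If $\ell\ge2$, the largest $i$ for which $\beta_{i,\alpha}$ is not
combinatorial is $\ell+1$.
\item[(c)] If $\ell\ge2$ and each of these types occurs at least $2n$ times, then
$\beta_{i,\alpha}$ fails to be combinatorial exactly for $2\le i\le\ell+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\ell_{\alpha,b}\le\ell$ for every presentation with these degrees. By
Theorem~\ref{T:main}, $\beta_{i,\alpha}$ is therefore combinatorial for
$i\ge\ell+2$, and for all $i\ge1$ when $\ell\le1$. It is always combinatorial for
$i=1$. Now let $A_0$ contain one relation of each type occurring in
$I^\alpha\setminus b$. Then $\ell(\Delta_\alpha|A_0)=\ell$ by
Lemma~\ref{L:types}, and the remaining assertions follow from
Proposition~\ref{P:bad}.
\end{proof}

In the last homological degree, and in three variables, no assumption on
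repetitions is needed.

\begin{corollary}\label{C:three}
Let $|\Bbbk|\ge4$ and $m\ge3$, and fix $S$ and its degrees. Then
$\beta_{m,\alpha}$ is combinatorial if and only if, for some $j\in[m]$, at most
one relation in $I^\alpha$ has type $\{j\}$. When $m=3$, this condition holds if
and only if all the $\beta_{i,\alpha}$ with $i\ge1$ are combinatorial.
\end{corollary}

\begin{proof}
Suppose that every singleton type occurs at least twice, and let $A_0$ contain
one relation of each singleton type. Then $\ell(\Delta_\alpha|A_0)=m-1\ge2$ by
Lemma~\ref{L:types}, and Proposition~\ref{P:bad}(a) shows that
$\beta_{m,\alpha}$ is not combinatorial.

Now suppose that the type $\{j\}$ occurs at most once. We may assume that
$I^\alpha\ne\emptyset$. Let $b$ be the relation of type $\{j\}$ if there is one,
and any element of $I^\alpha$ otherwise. Then $\ell_{\alpha,b}\le m-2$ by
Lemma~\ref{L:types}. So Theorem~\ref{T:main}(a) applies to $i=m$, and
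Theorem~\ref{T:main}(b) applies when $m=3$.
\end{proof}

\begin{corollary}\label{C:fields}
The matroid and the relation degrees determine the numbers
$\beta_{i,\alpha}(L)$, $i\ge1$, for all finitely generated multigraded
$R$-modules $L$ if and only if $m\le2$ or $|\Bbbk|\le3$.
\end{corollary}

\begin{proof}
The case $m\le2$ is in Corollary~\ref{C:global}. Let $|\Bbbk|\le3$. By a theorem
of Brylawski and Lucas \cite{BL}, if two families $(v_a)$ and $(v'_a)$ represent
the same matroid over $\mathbb F_2$ or over $\mathbb F_3$, then some linear
isomorphism of their spans takes each $v_a$ to a nonzero multiple of $v'_a$. The
two cubes $\cV$ are then isomorphic, and Lemma~\ref{L:koszul} applies. If
$m\ge3$ and $|\Bbbk|\ge4$, apply Corollary~\ref{C:three} with
$\alpha=(1,\dots,1)$ and two relations in each degree $\mathbf e_j$.
\end{proof}

\begin{remark}\label{R:open}
Suppose that $|\Bbbk|\ge4$, that $m\ge4$, and that two or more types occur
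exactly once in $I^\alpha$. Theorem~\ref{T:main} still gives a sufficient
condition for all the $\beta_{i,\alpha}$ to be combinatorial, and
Proposition~\ref{P:bad} still gives a necessary one. The two need not coincide,
and we do not have an exact criterion in this case.
\end{remark}

We close with the basic instance of the construction in Section~5.

\begin{example}
Let $R=\Bbbk[x_1,x_2,x_3]$ and $\lambda,\mu\in\Bbbk\setminus\{0,1\}$, and let
$L_{\lambda,\mu}$ be the cokernel of
\[
\begin{bmatrix}
x_1&0&x_2&0&x_3&0\\
0&x_1&0&x_2&0&x_3\\
0&0&x_2&x_2&\lambda x_3&\mu x_3
\end{bmatrix}.
\]
All these presentations are minimal, and they have the same degrees and the same
matroid. For $\alpha=(1,1,1)$ we have
$\beta_{3,\alpha}(L_{\lambda,\mu})=1$ if $\lambda=\mu$ and
$\beta_{3,\alpha}(L_{\lambda,\mu})=0$ if $\lambda\ne\mu$. If any one column is
removed, the other column of the same degree becomes essential, and
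Theorem~\ref{T:main}(c) applies.
\end{example}

\end{document}
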